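# Irreducible polynomials with prescribed trace and norm, without Deligne's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moisio's bound for the number of irreducible polynomials with prescribed trace and norm rests on an estimate of Katz, and through it on étale cohomology and Deligne's theorem on weights. We prove the bound directly, in every characteristic and with no loss in the constants. We use only Gauss sums and two classical facts of $p$-adic analysis. The proof also gives the Moisio–Wan sharpening of Katz's estimate.

## 1. Introduction

Let $q=p^r$, $m\ge2$, $a\in\mathbb F_q$, $b\in\mathbb F_q^*$ and $s=\gcd(m,q-1)$. Let $P_m(a,b)$ be the number of irreducible polynomials $x^m-ax^{m-1}+\dots+(-1)^mb$ over $\mathbb F_q$. Let $N_m(a,b)$ be the number of elements of $\mathbb F_{q^m}$ with trace $a$ and norm $b$ over $\mathbb F_q$. The main theorem of Moisio [M, Corollaries 3.4 and 4.3] is the following general bound.

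**Theorem A.** *If $a\ne0$, then*
$$\Big|P_m(a,b)-\frac{q^m-1}{mq(q-1)}\Big|\le q^{\frac{m-2}2}+\frac{q^{m/2}-1}{q(q-1)}+\frac m2q^{\frac{m-4}4}<\frac{2q^{m/2}}{q-1}.$$
*Moreover,*
$$\Big|P_m(0,b)-\frac{q^{m-1}-1}{m(q-1)}\Big|\le\frac{s-1}mq^{\frac{m-2}2}+\frac{q^{m/2}-1}{q-1}<\frac{2q^{m/2}}{q-1}.$$

### Previous results

For $m\le\frac32(q-1)$, Theorem A improves Wan's error term $\frac3mq^{m/2}$ [W1]. The case $a=0$ is elementary. For $a\neq0$, Moisio quotes Katz's estimate [K1]
$$\Big|N_m(a,b)-\frac{q^m-1}{q(q-1)}\Big|\le mq^{\frac{m-2}2}.$$
Moisio and Wan [MW] sharpened it, using cohomological calculations of Rojas-León and Wan [RW].

**Theorem B.** *We have* $\displaystyle\Big|N_m(a,b)-\frac{q^{m-1}-1}{q-1}\Big|\le(m-1)q^{\frac{m-2}2}$.

Later proofs and extensions, by Lin–Wan and by Wan, are described in [W2]. They also depend on Deligne's theorem [De]. The estimate for $N_m$ contains the whole difficulty: Theorem A implies it up to a constant depending on $m$, whereas Gauss sums alone lose a factor $\sqrt q$.

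The simplest proof of Deligne's theorem that I know is the recent argument suggested by Alpöge and expounded by Zhang [Z]. It still requires $\ell$-adic cohomology, including the Grothendieck trace formula, Artin vanishing and the perverse weak Lefschetz theorem. Kedlaya's $p$-adic proof [Ke] requires rigid cohomology and the $p$-adic local monodromy theorem.

### What is new

We prove Theorems A and B with no algebraic geometry. We do not use any Riemann hypothesis, even for curves, or any result of [M]. The earlier papers are short because they quote the square-root cancellation. Here that cancellation is proved, so the simplification is of the complete argument: Sections 3–6 replace the cohomology theory, the theory of weights and the sheaf calculations.

The key step is Theorem 4, which bounds certain eigenvalues attached to an arbitrary polynomial $g$. An explicit map on power series transfers these eigenvalues to $\sum x_i^d+g(tx)$, where a positivity argument applies. No smoothness hypothesis is needed, so the singular case $a^m=m^mb$ needs no separate treatment. We also obtain a slightly better error term in Theorem A; see (10). The special-case results of [M] on cubics, quartics and Kloosterman sums are not treated.

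The operators, their reduction by leading terms, and the ideas of Lemma 1 and of the integrality argument in Section 5 are Dwork's [Dw1, Dw2]. Weighted spaces like ours appear in [AS]. Positivity and tensor powers come from Deligne's use of Rankin's method. Katz [K2, K3] used polynomial twists of large degree and deformation to diagonal forms in the $\ell$-adic setting. The Gauss sum identity in Section 7 is as in [M, MW].

## 2. Classical inputs

We work over $\mathbb C_p$, with absolute value $|\cdot|$. Fix an embedding of its algebraic numbers into $\mathbb C$, and write $|\cdot|_\infty$ for the complex absolute value. A hat denotes the Teichmüller lift. We quote three facts.

**Fact 1 (the splitting function [Dw2, §4a]).** There is $\pi\in\mathbb C_p$ with $|\pi|^{p-1}=|p|$ and $\sum_{i\ge0}\pi^{p^i}/p^i=0$. The series
$$\theta(z)=\exp\Big(\sum_{i\ge0}(\pi z)^{p^i}/p^i\Big)=\sum_j\theta_jz^j$$
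satisfies $|\theta_j|\le|\pi|^j$, and $\zeta=\theta(1)$ is a primitive $p$th root of unity. For $y\in\mathbb F_{q^k}$,
$$\psi_k(y):=\zeta^{\operatorname{Tr}_{\mathbb F_{q^k}/\mathbb F_p}(y)}=\prod_{0\le i<rk}\theta(\hat y^{p^i}).$$

An *orthogonal basis* of a Banach space is a countable family $(v_i)$, with norms in $p^{\mathbb Q}$, such that every vector is uniquely a convergent sum $\sum c_iv_i$ and has norm $\max\|c_iv_i\|$. An operator is *compact* if it is a norm limit of bounded operators of finite rank.

**Fact 2 (compact operators [S]).** Let $\Psi$ be a compact operator on a space $B$ with an orthogonal basis.

- The sum $\operatorname{Tr}\Psi$ of its diagonal entries converges and is independent of the orthogonal basis.
- For each $\gamma\ne0$ there is a decomposition $B=B_\gamma\oplus B'$ into closed $\Psi$-stable subspaces, with $\dim B_\gamma<\infty$, such that $\Psi-\gamma$ is nilpotent on $B_\gamma$ and invertible on $B'$.
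- The nonzero eigenvalues are finite in number or tend to $0$, and $\operatorname{Tr}\Psi^k=\sum_\gamma(\dim B_\gamma)\gamma^k$.

**Fact 3 (Gauss sums [LN, Theorems 5.11 and 5.14]).** The sum $G(\chi)=\sum_{y\in\mathbb F_q^*}\chi(y)\psi_1(y)$ equals $-1$ for trivial $\chi$, and otherwise $|G(\chi)|_\infty=\sqrt q$. The Gauss sum of $\chi\circ\operatorname{Norm}$ over $\mathbb F_{q^m}$ is $(-1)^{m-1}G(\chi)^m$.

Put $\rho=|\pi|^{-1/2}>1$. We will use the following **perturbation principle**: if $(v_i)$ is an orthogonal basis and $\|v_i'-v_i\|\le\rho^{-1}\|v_i\|$, then $(v_i')$ is an orthogonal basis with the same norms. Indeed, the map $v_i\mapsto v_i'$ is within $\rho^{-1}$ of the identity, so it is an isometry and is inverted by a geometric series.

## 3. Dwork's operator

Put
$$H(z)=\sum_{l\ge0}\kappa_lz^{p^l},\qquad \kappa_l=\sum_{i\le l}\frac{\pi^{p^i}}{p^i}=-\sum_{i>l}\frac{\pi^{p^i}}{p^i}.$$
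Then $\theta(z)=e^{H(z)-H(z^p)}$. Hence the formal series $e^{H(z)}=\prod_{i\ge0}\theta(z^{p^i})$ has coefficients of absolute value at most $1$.

We have $|\kappa_l|\le|\pi|^{p^{l+1}-(l+1)(p-1)}\le|\pi|^{p^l}$. Therefore, in an ultrametric Banach algebra,
$$\|zH'(z)-\pi z\|\le1\quad\text{if }\|z\|\le|\pi|^{-3/2},\tag{1}$$
$$\|H(z)-\pi z\|<|\pi|\quad\text{if }\|z\|\le|\pi|^{-3/8}.\tag{2}$$
To check these, bound the term with index $l\ge1$ by a power of $|\pi|$. The exponent is $p^l(p-\frac32)-(p-1)\ge(p-2)(p-\frac12)\ge0$ in (1), and $\frac58p^l>1$ in (2).

### Sums and spaces

Let $L\subseteq\mathbb Z^n$ be a subgroup of finite index prime to $p$, and let $L_+=L\cap\mathbb Z_{\ge0}^n$. Let $f=\sum f_\alpha x^\alpha$ be a polynomial over $\mathbb F_q$ with exponents in $L_+\setminus\{0\}$. Define
$$S_k(f)=\sum_{y\in\operatorname{Hom}(L,\mathbb F_{q^k}^*)}\psi_k\Big(\sum_\alpha f_\alpha\,y(\alpha)\Big).$$
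For $L=\mathbb Z^n$ this is the usual sum over $(\mathbb F_{q^k}^*)^n$.

For a multi-index write $|\alpha|=\sum\alpha_i$. A *weight* for $f$ is a subadditive function $w:L_+\to\mathbb Q$ such that:

- $w(j\alpha)=jw(\alpha)$ for integers $j\ge0$;
- $w(\alpha)/|\alpha|$ lies between two positive constants for $\alpha\neq0$;
- $w(\alpha)\le3/2$ whenever $f_\alpha\ne0$.

Let $B=B(w)\subset\mathbb C_p[[x]]$ be the Banach algebra with orthogonal basis $(x^\alpha)_{\alpha\in L_+}$, where $\|x^\alpha\|=|\pi|^{-w(\alpha)}$.

### Operators

Put $z_\alpha=\hat f_\alpha x^\alpha$, $H_f=\sum_\alpha H(z_\alpha)$, and $U_j(\sum c_\alpha x^\alpha)=\sum c_{j\alpha}x^\alpha$. We identify a series with multiplication by that series. On formal power series define
$$\Psi=e^{-H_f}\circ U_q\circ e^{H_f},\qquad D_i=e^{-H_f}\circ x_i\partial_i\circ e^{H_f}.$$
The $D_i$ commute, and $\Psi D_i=qD_i\Psi$.

For operators on $B$, write $A\approx A'$ if $\|A-A'\|\le1$. By (1), $D_i$ is bounded on $B$ and
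$$D_i=x_i\partial_i+\sum_\alpha\alpha_iz_\alpha H'(z_\alpha)\approx\pi\sum_{w(\alpha)>1}\alpha_iz_\alpha.\tag{3}$$

The rule $U_j\circ\varphi(x^j)=\varphi(x)\circ U_j$ gives
$$\Psi^k=U_{q^k}\circ\Theta_k,\qquad\Theta_k=\prod_\alpha\prod_{0\le i<rk}\theta(z_\alpha^{p^i}).$$
It also shows that $\Psi$ is the composite of the $r$ maps $U_p\circ\prod_\alpha\theta(\hat f_\alpha^{p^i}x^\alpha)$, for $0\le i<r$. Each multiplier lies in $B(w/p)$, by Fact 1 and $3/(2p)<1$. So each of these maps is bounded from $B(w/p)$ to $B(w)$, for every weight $w$. Thus $\Psi$ is bounded from $B(w/q)$ to $B(w)$. Since the inclusion $B(w)\subset B(w/q)$ is compact, $\Psi$ is compact on $B$.

The diagonal entry of $\Psi^k$ at $x^\alpha$ is the coefficient of $x^{(q^k-1)\alpha}$ in $\Theta_k$. Sum $\Theta_k$ over the Teichmüller lifts of all $y$. Fact 1 and orthogonality of characters give Dwork's trace formula
$$S_k(f)=(q^k-1)^n\operatorname{Tr}(\Psi^k\mid B).\tag{4}$$

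### Primitive eigenvalues

For $\gamma\ne0$, let $V_\gamma$ be the space of continuous linear forms $\lambda$ on $B$ such that
$$\lambda D_1=\dots=\lambda D_n=0,\qquad\lambda(\Psi-\gamma)^N=0\ \text{ for some }N.$$
If $V_\gamma\neq0$, we call $\gamma$ a *primitive eigenvalue* of $f$, of multiplicity $\dim V_\gamma$. In that case $V_\gamma$ contains a nonzero $\lambda$ with $\lambda\Psi=\gamma\lambda$, because it is stable under $\lambda\mapsto\lambda\Psi$.

**Lemma 1.** *Identify a form with its values on monomials. Then $V_\gamma$ is independent of the weight.*

*Proof.* Given weights $w,w'$, choose $k$ with $w/q^k\le w'$. Let $\lambda\in V_\gamma$ be a form on $B(w)$. Since $T^k$ is invertible modulo $(T-\gamma)^N$, we have $\lambda=\lambda R(\Psi)\Psi^k$ for some polynomial $R$. The right side is continuous on $B(w/q^k)$, which contains $B(w')$. The defining identities persist because polynomials are dense. ∎

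## 4. Removing all variables but one

We will apply the next lemma twice. Suppose that we have the following data.

**(a)** A nonconstant squarefree monomial $t\in B$ with $\|t\xi\|=\|t\|\|\xi\|$ for all $\xi$. Then $tB$ is the closed span of the monomials divisible by $t$, so it is stable under $\Psi$ and the $D_i$.

**(b)** A basis $E_1,\dots,E_{n-1},\nabla$ of the linear span of the $D_i$, with $E_it=tE_i$ and $\nabla t=t(\nabla+1)$.

**(c)** Elements $Q_i\in B$ with $\|Q_i\|\le\rho$ and $E_i\approx Q_i$, and finitely many elements $\phi_\nu\in B$. We require that the $Q^\beta t^j\phi_\nu$, for $\beta\in\mathbb Z_{\ge0}^{n-1}$ and $j\ge0$, form an orthogonal basis with norms $\rho^{|\beta|}\|t^j\phi_\nu\|$.

Put $M=B/\overline{\sum_iE_iB}$ and $M_0=M/tM$. Both $\Psi$ and $\nabla$ act on these spaces.

**Lemma 2.** *The $\phi_\nu$ form a basis of $M_0$, and*
$$\operatorname{Tr}(\Psi^k\mid M_0)=(1-q^k)^{n-1}\operatorname{Tr}(\Psi^k\mid B/tB).\tag{5}$$
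*If $\nabla$ is nilpotent on $M_0$, there is a $\Psi$-stable subspace $K\subseteq\ker(\nabla\mid M_0)$ such that, for all $k\ge1$,*
$$(-1)^nS_k(f)=\sum_\gamma(\dim V_\gamma)\gamma^k-q^k\operatorname{Tr}(\Psi^k\mid K).\tag{6}$$
*The primitive eigenvalues, with multiplicity, are finite in number or tend to $0$.*

*Proof.* By (c), $\|E^\beta-Q^\beta\|\le\rho^{|\beta|-1}$. By the perturbation principle, the $E^\beta t^j\phi_\nu$ form an orthogonal basis of $B$. Those with $\beta\ne0$ have closed span $\overline{\sum E_iB}$. Hence the $t^j\phi_\nu$ form an orthogonal basis of $M$, and the $\phi_\nu$ form a basis of $M_0$.

Since $\Psi^kE^\beta=q^{k|\beta|}E^\beta\Psi^k$, the diagonal entry of $\Psi^k$ at $E^\beta t^j\phi_\nu$ is $q^{k|\beta|}$ times its entry at $t^j\phi_\nu$. Summing the entries with $j=0$ gives (5). Summing all entries and using (4) gives
$$(-1)^nS_k(f)=(1-q^k)\operatorname{Tr}(\Psi^k\mid M).\tag{7}$$

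Let $K=\ker(\nabla\mid M)$, which is $\Psi$-stable. Write a nonzero element of $K$ as $t^j\xi$ with $\xi\notin tM$. Then $(\nabla+j)\xi=0$, so nilpotence on $M_0$ forces $j=0$. Thus $K$ embeds in $\ker(\nabla\mid M_0)$.

By Fact 2, the continuous forms on $M$ killed by a power of $\Psi-\gamma$ make up the dual of $M_\gamma$. If $\lambda$ is such a form, then $\lambda\nabla$ is killed by a power of $\Psi-\gamma/q$. So $\lambda\nabla$ vanishes if it vanishes on $M_{\gamma/q}$. Hence $V_\gamma$ is dual to the cokernel of $\nabla:M_{\gamma/q}\to M_\gamma$, and
$$\dim M_\gamma-\dim M_{\gamma/q}=\dim V_\gamma-\dim K_{\gamma/q}.$$
Multiply by $\gamma^k$, sum over $\gamma$, and use (7) to obtain (6). The last assertion follows from $\dim V_\gamma\le\dim M_\gamma$. ∎

## 5. Square-root cancellation

**Lemma 3.** *Let $C,R>0$. If finitely many complex numbers $\omega_j$ satisfy $\operatorname{Re}\sum_j\omega_j^k\le CR^k$ for all $k\ge1$, then $|\omega_j|_\infty\le R$ for all $j$.*

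*Proof.* By Dirichlet's simultaneous approximation theorem, infinitely many $k$ satisfy $\operatorname{Re}\omega_j^k\ge\frac12|\omega_j|_\infty^k$ for all $j$. ∎

**Theorem 4.** *Let $g$ be a nonzero polynomial in $n$ variables over $\mathbb F_q$, with exponents in $L_+\setminus\{0\}$. Every primitive eigenvalue $\gamma$ of $g$ is algebraic, and $|\gamma|_\infty\le q^{n/2}$.*

*Proof.* Choose a nonzero $\lambda\in V_\gamma$ with $\lambda\Psi=\gamma\lambda$. By Lemma 1 we may use any small rational multiple of the total degree as the weight.

Extend $\lambda$ by zero on monomials with exponent outside $L$. The closed span of these monomials is stable under $\Psi$ and the $D_i$, since the index of $L$ is prime to $p$. So we may assume that $L=\mathbb Z^n$.

Choose $d\ge3\deg g$ prime to $2p$, and put
$$F_0=x_1^d+\dots+x_n^d,\qquad F(t,x)=F_0(x)+g(tx),$$
$$W_k(\tau)=\sum_{x\in(\mathbb F_{q^k}^*)^n}\psi_k(F(\tau,x))\qquad(\tau\in\mathbb F_{q^k}).$$
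For $F$, $F_0$ and $g$ use the weight $\frac3{2d}\cdot(\text{total degree})$. Since $\sum_{y\ne0}\psi_k(y^d)$ is a sum of at most $d$ Gauss sums, $|W_k(0)|_\infty\le d^nq^{nk/2}$.

**Step 1: $\gamma$ is a primitive eigenvalue of $F$.** Define a map on formal series by
$$\Delta\Big(\sum_{j,\alpha}c_{j,\alpha}t^jx^\alpha\Big)=\sum_\alpha c_{|\alpha|,\alpha}x^\alpha.$$
It commutes with $U_q$ and with each $x_i\partial_i$. Also
$$\Delta\circ t\partial_t=\sum_ix_i\partial_i\circ\Delta,\qquad\Delta(\varphi(tx)\xi)=\varphi(x)\Delta(\xi).$$
Since $H_F=H_{F_0}(x)+H_g(tx)$, we can define
$$J=\Delta\circ e^{H_{F_0}}=e^{-H_g}\circ\Delta\circ e^{H_F}.$$

By the first expression, the coefficient of $x^\alpha$ in $J\xi$ is a linear combination of the coefficients $c_{|\alpha|,\beta}$ of $\xi$, with multipliers of absolute value at most $1$. As $\|x^\alpha\|\le\|t^{|\alpha|}x^\beta\|$, the map $J$ is bounded from the Banach space of $F$ to that of $g$. Moreover $J(t^{|\alpha|}x^\alpha)=x^\alpha$, so $\lambda J\ne0$.

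By the second expression,
$$J\Psi=\Psi J,\qquad JD_i=D_iJ,\qquad JD_t=\sum_iD_iJ,$$
with the operators of $F$ on the left sides and those of $g$ on the right. So $\lambda J$ lies in the space $V_\gamma$ of $F$.

**Step 2: there are finitely many algebraic numbers $\omega_j$, including all primitive eigenvalues of $F$, such that**
$$(-1)^n\Big(q^kW_k(0)-\sum_{\tau\ne0}W_k(\tau)\Big)=\sum_j\omega_j^k\qquad(k\ge1).\tag{8}$$

The monomials of $g(tx)$ have weight at most $1$, so (3) gives $D_i\approx d\pi x_i^d$. Apply Lemma 2 to $F$, in $n+1$ variables, with
$$E_i=D_i,\qquad\nabla=D_t,\qquad Q_i=d\pi x_i^d,\qquad\phi_\nu=x^\nu\quad(0\le\nu_i<d).$$
Condition (c) holds because the proposed basis consists of scalar multiples of all the monomials. Also $\nabla=0$ on $M_0$, since $D_tB\subseteq tB$.

The quotient $B/tB$, with its operator $\Psi$, is the space attached to $F_0$. So (4) and (5) give $\operatorname{Tr}(\Psi^k\mid M_0)=(-1)^nW_k(0)$. Adding $q^k$ times this identity to (6) gives (8). The $\omega_j$ are the primitive eigenvalues of $F$ together with the nonzero eigenvalues of $q\Psi$ on $M_0/K$. They are finite in number or tend to $0$.

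It remains to show that the $p$-adically entire function
$$Z(T)=\prod_j(1-\omega_jT)=\exp\Big(-\sum_{k\ge1}\frac{T^k}k\sum_j\omega_j^k\Big)=\sum_NZ_NT^N$$
is a polynomial over $\mathbb Z[\zeta]$. For any $f$, grouping points into Frobenius orbits writes $\exp(\sum_kS_k(f)T^k/k)$ as a product of factors $(1-\zeta^iT^l)^{-1}$. Applying this to $F$ and $F_0$ in (8) shows that $Z_N\in\mathbb Z[\zeta]$.

In every complex embedding, the left side of (8) has absolute value at most $2q^{(n+1)k}$. Hence $Z(T)$ is majorized by $(1-q^{n+1}T)^{-2}$. The norm of $Z_N$ to $\mathbb Q$ is therefore an integer of size at most $C^N$, for some constant $C$. Its $p$-adic absolute value is at most $|Z_N|$, which is less than $C^{-N}$ for large $N$. Such an integer is zero. This proves Step 2.

**Step 3: $|\gamma|_\infty\le q^{n/2+1}$.** Step 2 applies equally to the polynomial $g(x)-g(-x')$ in $2n$ variables, with the same $d$. Since $d$ is odd, this replaces $W_k(\tau)$ by $|W_k(\tau)|_\infty^2$. So there are finitely many $\omega_j'$ with
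$$\sum_j(\omega_j')^k=q^k|W_k(0)|_\infty^2-\sum_{\tau\ne0}|W_k(\tau)|_\infty^2\le d^{2n}q^{(n+1)k}.$$
Lemma 3 gives $|\omega_j'|_\infty\le q^{n+1}$. The same identity then gives
$$\sum_{\tau\ne0}|W_k(\tau)|_\infty^2=O(q^{(n+1)k}),$$
with a constant independent of $k$. By Cauchy–Schwarz, the left side of (8) is $O(q^{(n/2+1)k})$. Lemma 3 now gives $|\omega_j|_\infty\le q^{n/2+1}$, and $\gamma$ is one of the $\omega_j$.

**Step 4: tensor powers.** Consider $g(x^{(1)})+\dots+g(x^{(N)})$, in $nN$ variables. The form $\lambda^{\otimes N}$, defined on monomials by multiplying values of $\lambda$, is continuous. It kills the image of every $D_i$ and has eigenvalue $\gamma^N$. Steps 1–3 for this polynomial give $|\gamma|_\infty^N\le q^{nN/2+1}$. Let $N\to\infty$. ∎

## 6. The trace–norm sum

Let $h$ be the largest divisor of $m$ prime to $p$, and let $c\in\mathbb F_q^*$. In $m$ variables put
$$X_i=x_i^h,\qquad u=x_1\cdots x_m,\qquad g=cX_1+X_2+\dots+X_m+u.$$
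Let $L=\{\alpha:\alpha_1\equiv\dots\equiv\alpha_m\pmod h\}$, which has index $h^{m-1}$. It is generated by the exponents of the $X_i$ and $u$, subject only to the relation $X_1\cdots X_m=u^h$. Thus
$$S_k(g)=\sum_{\substack{X_1,\dots,X_m,u\in\mathbb F_{q^k}^*\\X_1\cdots X_m=u^h}}\psi_k(cX_1+X_2+\dots+X_m+u).$$

**Proposition 5.** *We have $|(-1)^mS_1(g)-1|_\infty\le(m-1)q^{m/2}$.*

*Proof.* Every monomial with exponent in $L_+$ is uniquely $u^jX^\beta$ with $j\ge0$ and $\min_i\beta_i=0$. Give it weight $j+\frac32|\beta|$. Equivalently,
$$w(\alpha)=\frac3{2h}|\alpha|-\Big(\frac{3m}{2h}-1\Big)\min_i\alpha_i.$$
This function is subadditive, and it is a weight for $g$. Put $Y_1=h\pi\hat cX_1$ and $Y_i=h\pi X_i$ for $i>1$. Then
$$D_i\approx Y_i,\qquad\|Y_i\|=\rho,\qquad\|Y_1\cdots Y_m\|=|\pi|^{m-h}\le1.$$
The form $\lambda_0(\xi)=\xi(0)$ shows that $1$ is a primitive eigenvalue.

**Step 1: there are at most $m$ primitive eigenvalues, with multiplicity.** Let $\lambda\in\bigoplus_\gamma V_\gamma$. By Lemma 1, it is continuous on $B(w/4)$. Let $\hat g$ be the coefficientwise lift of $g$. The exponential series converges on elements of norm less than $|\pi|$, so by (2), $A=\exp(\pi\hat g-H_g)$ is a unit of $B(w/4)$.

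The form $\mu(\xi)=\lambda(A\xi)$ therefore determines $\lambda$. The relations $\lambda D_i=0$ become
$$\mu(Y_i\xi)=-\mu\big((x_i\partial_i+\pi u)\xi\big).$$
By induction on $|\beta|$, these express every $\mu(u^jX^\beta)$ through the values of $\mu$ on powers of $u$. Applying them once for each $i$ to $Y_1\cdots Y_mu^j$ shows that $\mu$ kills
$$\Big(u\frac d{du}+\pi u\Big)^mu^j-\hat c(-h\pi)^mu^{j+h}\qquad(j\ge0).$$
This polynomial in $u$ has degree exactly $j+m$. Indeed, its leading coefficient is $\pi^m$ if $h<m$, and $\pi^m(1-\hat c(-m)^m)$ if $h=m$. The latter is nonzero because $\hat c$ is a root of unity and $m\ge2$. Hence $\mu$ is determined by $\mu(1),\mu(u),\dots,\mu(u^{m-1})$, which proves Step 1.

**Step 2: applying Lemma 2.** Work in $B(w)$, and take
$$t=u,\quad E_i=D_i-D_m,\quad\nabla=D_m,\quad Q_i=Y_i-Y_m,\quad\phi_\nu=\nabla^\nu1\quad(0\le\nu<m).$$
Conditions (a) and (b) are immediate.

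To check (c), first regard the $Y_i$ as indeterminates. The polynomial
$$Y_1\cdots Y_m=Y_m\prod_{i<m}(Y_m+Q_i)$$
is monic of degree $m$ in $Y_m$ over $\mathbb Z[Q_1,\dots,Q_{m-1}]$. So the $Q^\beta Y_m^\nu$ with $\nu<m$ form a homogeneous $\mathbb Z$-basis of $\mathbb Z[Y]/(Y_1\cdots Y_m)$. Let $R_{\beta,\nu}$ be $Q^\beta Y_m^\nu$ with all terms divisible by $Y_1\cdots Y_m$ deleted. In each degree, the $R_{\beta,\nu}$ are obtained from the monomials not divisible by $Y_1\cdots Y_m$ by a matrix invertible over $\mathbb Z$.

It follows that the $u^jR_{\beta,\nu}$ form an orthogonal basis of $B$, with norms $\|u\|^j\rho^{|\beta|+\nu}$. Since $\nabla\approx Y_m$ and $\|Y_1\cdots Y_m\|\le1$,
$$\|Q^\beta\phi_\nu-R_{\beta,\nu}\|\le\rho^{|\beta|+\nu-1}.$$
The perturbation principle gives (c).

Every $D_i$ acts on $M$ as $\nabla$. Also $D_1\cdots D_mB\subseteq uB$, because $\prod_ix_i\partial_i$ kills every monomial not divisible by $u$. Hence $\nabla^m=0$ on $M_0$.

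As $M_0$ has basis $1,\nabla1,\dots,\nabla^{m-1}1$, the kernel of $\nabla$ on $M_0$ is spanned by $\nabla^{m-1}1$. The form $\lambda_0$ factors through $M_0$, where its kernel is $\nabla M_0$. Thus $\Psi1-1\in\nabla M_0$, and
$$\Psi\nabla^{m-1}1=q^{m-1}\nabla^{m-1}\Psi1=q^{m-1}\nabla^{m-1}1\quad\text{in }M_0.$$
So (6) reads
$$(-1)^mS_k(g)=1+\sum_i\gamma_i^k-\varepsilon q^{mk},\qquad\varepsilon=\dim K\in\{0,1\}.$$
By Step 1 there are at most $m-1$ numbers $\gamma_i$, and by Theorem 4 they satisfy $|\gamma_i|_\infty\le q^{m/2}$.

**Step 3: $\varepsilon=0$.** If $\varepsilon=1$, the trivial bound $|S_k(g)|_\infty\le(q^k-1)^m$ gives
$$q^{mk}-(q^k-1)^m\le1+(m-1)q^{mk/2}.$$
This fails for large $k$, since the left side is asymptotic to $mq^{(m-1)k}$ and $m-1\ge m/2$. So $\varepsilon=0$, and the case $k=1$ proves the proposition. ∎

## 7. Proofs of the theorems

In this section all absolute values are complex.

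**Proof of Theorem B.** Detect the trace with additive characters and the norm with multiplicative characters. Fact 3 gives
$$q(q-1)N_m(a,b)=q^m-1+(-1)^{m-1}\sum_{v\ne0}\psi_1(-av)\sum_\chi\bar\chi(bv^m)G(\chi)^m.$$
Expand $G(\chi)^m$ and sum over $\chi$. Since $\frac{q^m-1}{q(q-1)}=\frac{q^{m-1}-1}{q-1}+\frac1q$, we obtain
$$N_m(a,b)-\frac{q^{m-1}-1}{q-1}=\frac{1-(-1)^m\Sigma}q,\tag{9}$$
where
$$\Sigma=\sum_{\substack{X_1,\dots,X_m,v\in\mathbb F_q^*\\X_1\cdots X_m=bv^m}}\psi_1(X_1+\dots+X_m-av).$$

If $a=0$, summing over $v$ first gives $\Sigma=\sum_{\chi^m=1}\bar\chi(b)G(\chi)^m$. The trivial character contributes $(-1)^m$. So (9) has absolute value at most $(s-1)q^{(m-2)/2}$.

If $a\ne0$, put $u=(-av)^{m/h}$ and $c=b/(-a)^m$. Since $m/h$ is a power of $p$, the map $v\mapsto u$ permutes $\mathbb F_q^*$ and $\psi_1(u)=\psi_1(-av)$. Also $bv^m=cu^h$. Replacing $X_1$ by $cX_1$ shows that $\Sigma=S_1(g)$. Proposition 5 completes the proof. ∎

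**Proof of Theorem A.** We have $mP_m(a,b)=N_m(a,b)-R$, where $R$ counts those elements of trace $a$ and norm $b$ that lie in a field $\mathbb F_{q^j}\subsetneq\mathbb F_{q^m}$.

Suppose that $a\ne0$. A linear form on $\mathbb F_{q^j}$ takes the value $a$ at most $q^{j-1}$ times. Hence
$$R\le\sum_{1\le j\le m/2}q^{j-1}\le\frac{q^{m/2}-1}{q-1}=q^{\frac{m-2}2}-\frac1q+\frac{q^{m/2}-1}{q(q-1)}.$$
With Theorem B, this gives
$$\Big|P_m(a,b)-\frac{q^m-1}{mq(q-1)}\Big|\le q^{\frac{m-2}2}+\frac{q^{m/2}-1}{mq(q-1)},\tag{10}$$
which is stronger than required.

Suppose that $a=0$. For a prime $l\mid m$, the norm of $\mathbb F_{q^m}$ restricts on $\mathbb F_{q^{m/l}}$ to the $l$th power of that field's own norm. It therefore takes the value $b$ there at most $l(q^{m/l}-1)/(q-1)$ times. The distinct primes dividing $m$ have sum at most $m$, so $R\le m(q^{m/2}-1)/(q-1)$. Combining this with the bound $(s-1)q^{(m-2)/2}$ for (9) gives the stated estimate.

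It remains to check the two strict inequalities. The one for $a=0$ follows from $s\le m$. For $a\ne0$, the first two error terms have sum less than $q^{m/2}/(q-1)$. The third is at most $q^{m/2}/(q-1)$, because
$$q^{m/4}\ge\frac{em}4\log q\ge\frac m2\Big(1-\frac1q\Big).\qquad∎$$
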